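\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\mO}{\mathcal O}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mI}{\mathcal I}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mW}{\mathcal W}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfPU}{\mathbf{PU}}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
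\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}

\title{Golden adelic groups and cutoff:\\ short proofs by roots and folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Dalal, Evra and Parzanchevski \cite{DEP}.

The first is the construction of $p$-arithmetic lattices of class number one in $\bfPU_4$. We deduce it from the fact that the $120$ pairs of roots of an Eisenstein $E_8$ lattice match the $120$ unit vectors of $\F_4^4$. No mass formula, strong approximation or computer calculation is needed.

The second is cutoff on quotients of Bruhat--Tits buildings, under the Ramanujan property or the Sarnak--Xue Density Hypothesis. We obtain the underlying bound on Hecke operators by splitting the complete graph on the chambers around each panel into a star and a clique. The bound holds for every compact open subgroup, and gives smaller cutoff windows.
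\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims, one for each half of \cite{DEP}:
\begin{enumerate}
\item To prove by hand that the Eisenstein lattices of \cite{DEP} in $\bfPU_4$ have class number one.
\item To prove the cutoff theorems of \cite{DEP}, and the bound on Hecke operators behind them, from the basic geometry of buildings.
\end{enumerate}
Together these cover the four theorems announced in the introduction of \cite{DEP}, in their detailed forms. The rank eight example follows as well (Corollary \ref{cor:eight}). We do not treat the further examples of \cite[\S4]{DEP}.

\begin{thm}[{\cite[Theorem 1.1]{DEP}}]\label{thm:gold}
Let $\mO$ be the ring of Eisenstein integers, and let $\bfPU$ be the projective unitary group of
\[
H=\begin{pmatrix} I_2 & A\\ -A & I_2\end{pmatrix},\qquad
A=\frac{\sqrt{-3}}{3}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Given an odd prime $p$, put $p'=p^2$ if $p\equiv2 \pmod 3$ and $p'=p$ otherwise, and let
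\[
S_p=\{g\in M_4(\mO)\mid g^*Hg=p'H,\ \ g\equiv I \bmod 2,\ \ g\text{ non-scalar}\}.
\]
The group $\Lambda_p\le\bfPU(\Q_p)$ generated by $S_p$ is a congruence $p$-arithmetic group of class number one. When $p\equiv1\pmod3$, its action on the vertices of the building of $\bfPU(\Q_p)\cong PGL_4(\Q_p)$ is simply transitive.
\end{thm}

The proof in \cite{DEP} evaluates a mass formula, finds the $155520$ automorphisms of the lattice by computer, and checks their reduction modulo $2$ by computer. Hentschel, Krieg and Nebe \cite{HKN09} had found the class number of the same lattice, also by mass formula and computer. Their Lemma 3 points to a second route, through the uniqueness of $E_8$ and the conjugacy classes of its Weyl group.

We need only that an even unimodular lattice of rank $8$ has $240$ roots. From this we show that isometries modulo $2$ lift (Proposition \ref{prop:lift}), which settles the class number and the level $2$ structure together. Counting short vectors modulo $2$ is a classical device, used by Conway for the Leech lattice \cite{Con69}. The generators are handled by Kneser's method of neighbors \cite{Kne57}.

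\medskip
We turn to cutoff. Let $G$ be a semisimple $p$-adic group with building $\mB$, let $\tX$ be a $G$-orbit of faces, and let $\{T_\ell\}$ be $G$-equivariant operators on $\tX$. On a finite quotient $X=\Gamma\backslash\tX$, the operator $T_\ell/\deg T_\ell$ sends the point mass at $x$ to a probability distribution. Let $\Delta_\ell(x)$ be its total variation distance from the distributions which are constant on each type of face.

\begin{defn}[Cutoff]
Put $t_\varepsilon(X)=\min\{\ell\mid \max_x\Delta_\ell(x)<\varepsilon\}$. A family of quotients has \emph{cutoff} at time $t(n)$ with window $w(n)=o(t(n))$ if, for each $\varepsilon>0$, all members with $n=|X|$ large enough satisfy
\[
t_{1-\varepsilon}(X)\ge t(n)-w(n)\qquad\text{and}\qquad t_\varepsilon(X)\le t(n)+w(n).
\]
\end{defn}

\begin{thm*}[\ref{thm:ram} and \ref{thm:sx}, simplified version]
Let $\{T_\ell\}$ be transient and of $d$-exponential growth. Cutoff at time $\log_d n$ holds for every family of Ramanujan quotients. It also holds for every almost-transitive family which has a spectral gap and satisfies the Sarnak--Xue Density Hypothesis (SXDH).
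\end{thm*}

These are Theorems 6.4 and 6.9 of \cite{DEP}. Cutoff for particular walks had been derived from the Ramanujan property in \cite{LP16,LLP20}, and from density in \cite{GK19,EGGG23}. The main work lies in the following estimate.

\begin{thm*}[\ref{thm:hecke}, simplified version]
Let $P\le G$ be any compact open subgroup, and let $S\subset G$ be finite, with $|S|\ge2$ and $PSP=SP$. For every irreducible unitary representation $\pi$ with rate of decay $\sigma$,
\[
\|\pi(\one_{PSP})\|\ll(\log|S|)^{O(1)}\,|S|^{1-1/\sigma}.
\]
\end{thm*}

In \cite[Theorem 5.3]{DEP} this is proved under further hypotheses on $P$ and $S$. That proof reduces to translations, and uses collision-free walks, power bounds for almost normal operators, deep Iwahori subgroups and Bernstein's uniform admissibility theorem. We use none of these. H\"older's inequality moves the problem to the regular representation, where positivity lets us replace $P$ by a chamber stabilizer. A Hecke operator on chambers is a sum of products of adjacency operators. We write each factor as stars plus cliques, and observe that a nonzero term of the product has boundedly many clique factors.

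Several ingredients are known, and we include their short proofs. The bound on chambers (Proposition \ref{prop:Aw}) is due to Kamber \cite{Kam17}, who proves it using a retraction from infinity and estimates in the Bernstein presentation. The splitting into stars and cliques replaces those estimates. For related bounds on vertices see the recent work of Pawlak \cite{Paw26}. Lemma \ref{lem:folds} is a known property of the positively folded galleries of \cite{GL05}; see the survey \cite{Sch21}, and compare Lusztig's boundedness theorem \cite[\S7]{Lus85}. Lemma \ref{lem:holder} is the power trick of Cowling, Haagerup and Howe \cite{CHH88}, of which $L^p$ versions appear in \cite{Kam17,SW18}. The deduction of cutoff follows the outline of \cite{DEP}, with a harmonic sum in place of their integral.

\paragraph{Organization of the paper.}
Sections \ref{sec:U} and \ref{sec:BT} fix notation and state the textbook facts that we use. Theorem \ref{thm:gold} is proved in Section \ref{sec:G}, the bound on Hecke operators in Section \ref{sec:H}, and cutoff in Section \ref{sec:C}. Sections \ref{sec:U} and \ref{sec:G} are independent of Sections \ref{sec:BT}, \ref{sec:H} and \ref{sec:C}.

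\section{Unitary groups}\label{sec:U}

Let $\theta=\sqrt{-3}$, $\omega=(\theta-1)/2$, $E=\Q(\theta)$ and $\mO=\Z[\omega]$. The ring $\mO$ is principal, $\mO/2\mO=\F_4$, and $\theta\equiv1\bmod2$. The nonzero elements of absolute value less than $\sqrt3$ are the units $\pm\omega^i$, and $1,\omega,\omega^2$ represent $\F_4^\times$. So for $a,b\in\mO$,
\begin{equation}\label{eq:small}
|a|,|b|<\sqrt3\quad\text{and}\quad a\equiv b\bmod 2\qquad\Longrightarrow\qquad a=\pm b .
\end{equation}

A \emph{lattice} is a full $\mO$-lattice $M$ in a positive definite Hermitian space over $E$, whose form we denote by $h$. Its dual is
\[
M^\vee=\{x\mid h(x,M)\subseteq\theta^{-1}\mO\}=\{x\mid \Tr_{E/\Q}h(x,M)\subseteq\Z\}.
\]
Duality exchanges sums and intersections, and $(aM)^\vee=\bar a^{-1}M^\vee$. A \emph{root} of $M$ is a vector $r\in M$ with $h(r,r)=1$.

Suppose that $M=M^\vee$. Then $h$ induces a nondegenerate Hermitian form on the $\F_4$-space $M/2M$, which therefore has an orthonormal basis. Also $h(x,x)\in\Q\cap\theta^{-1}\mO=\Z$ for $x\in M$, so $(M,\Tr h)$ is an even unimodular $\Z$-lattice. If $M$ has rank $4$ over $\mO$, its theta series is a modular form of weight $4$ and level one, and so equals $E_4=1+240q+\cdots$ \cite[Ch.~VII, \S6.6]{Ser73}. Thus
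\begin{equation}\label{eq:240}
\text{a self-dual lattice of rank $4$ has $240$ roots.}
\end{equation}

Let $V=E^4$, $h(x,y)=x^*Hy$ and $L=\mO^4$, with standard basis $e_1,\dots,e_4$. The matrix $\theta H$ is integral, and $\det H=\det(I+A^2)=1/9$. Hence $\theta H\in GL_4(\mO)$, that is, $L$ is self-dual.

Let $\bfU$ be the unitary group of $V$, with the integral structure given by $L$. For $R=\Z[1/p]$ or $\Q_p$, the group $\bfPU(R)$ consists of the similitudes of $H$ in $GL_4(\mO\otimes R)$, modulo scalars. Let $\mL_p$ be the set of self-dual lattices in $V$ which agree with $L$ at all primes other than $p$. Completion identifies $\mL_p$ with the set of self-dual lattices in $V\otimes\Q_p$, so $\bfU(\Q_p)$ acts on it, and the stabilizer of $L$ is $\bfU(\Z_p)$.

A $p$-arithmetic group $\Gamma\le\bfU(\Q_p)$, or its image in $\bfPU(\Q_p)$, has \emph{class number one} if $\bfU(\Q_p)=\Gamma\cdot\bfU(\Z_p)$. It then acts transitively on the orbit $\bfU(\Q_p)v_0$, where $v_0$ is the vertex of the building given by $L$.

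\section{Bruhat--Tits buildings}\label{sec:BT}

Let $G$ be the group of points of a connected semisimple group over a non-archimedean local field, and let $G'$ be the commutator subgroup of $G$. The building $\mB$ of $G$ is a thick, locally finite Euclidean building, of dimension $D\ge1$ say. Fix an apartment $\mA$. The affine Weyl group $\mW$ acts simply transitively on the chambers of $\mA$, and has $O(r^D)$ elements $w$ of length $|w|\le r$. Its linear parts form the finite Weyl group $\mW_f$. We write
\[
W=|\mW_f|,\qquad N=\text{the number of reflections in }\mW_f,\qquad \kappa=2N+D,
\]
and note that $N<W$. We use the following standard facts; for the first three see \cite{AB08,BT72}.

\begin{enumerate}
\item[(B1)] The types of panels are the Coxeter generators $s$ of $\mW$, and a panel of type $s$ lies in $q_s+1\ge3$ chambers. Let $A_w$ be the operator on functions on chambers which sums over the chambers at Weyl distance $w$. If $w=s_1\cdots s_m$ is reduced, then $A_w=A_{s_1}\cdots A_{s_m}$. Its degree is $q_w=q_{s_1}\cdots q_{s_m}\ge2^{|w|}$.

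\item[(B2)] The group $G$ is unimodular, and stabilizers of faces are compact and open. The subgroup $G'$ preserves types, and is transitive on the pairs of chambers at any given Weyl distance.

\item[(B3)] Fix a vector $\xi$ parallel to no wall of $\mA$. Call the side of a wall into which $\xi$ points its \emph{upper} side. There is a type-preserving chamber map $\rho\colon\mB\to\mA$ with the following property. Of the chambers containing any given panel, exactly one is sent to the upper side of the image panel, and the others are sent to its lower side.

This is the retraction from the chamber at infinity containing $\xi$ \cite[\S11.7]{AB08}. On a bounded set it agrees with the retraction centered at a chamber $c$ far out in the direction $\xi$, and the distinguished chamber at a panel is the one nearest to $c$.

\item[(B4)] Measure length in $\mW_f$ with respect to the Weyl chamber containing $\xi$. All lengths lie in $[0,N]$. If $\alpha$ is a root with reflection $s_\alpha$, and $\langle\alpha,\xi\rangle$ and $\langle\alpha,z\xi\rangle$ are both positive, then $s_\alpha z$ is longer than $z$ \cite[\S5.7]{Hum90}.
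\end{enumerate}

\section{Golden adelic groups}\label{sec:G}

Everything in this section follows from one lifting property.

\begin{prop}\label{prop:lift}
Let $M$ be a self-dual lattice of rank $4$. Every isometry $\phi\colon L/2L\to M/2M$ of Hermitian $\F_4$-spaces lifts to an isometry of $L$ onto $M$. The lift is unique up to sign.
\end{prop}

\begin{proof}
If two roots $r,s$ of $M$ are congruent modulo $2M$, then the norms of $r+s$ and $r-s$ are multiples of $4$ which add up to $4$. Hence $r=\pm s$. By \eqref{eq:240}, the roots therefore give $120$ distinct vectors of norm $1$ in $M/2M$. In an orthonormal basis, the vectors of norm $1$ are those with an odd number of nonzero coordinates, and there are $4\cdot3+4\cdot3^3=120$ of them. So every vector of norm $1$ lifts to a root, unique up to sign.

Lift $\phi(e_i)$ to a root $r_i$. The $r_i$ are linearly independent because their reductions are, so $|h(r_i,r_j)|<1$ for $i\ne j$ by Cauchy--Schwarz. Applying \eqref{eq:small} to $\theta h(r_i,r_j)$ and $\theta H_{ij}$ gives
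\[
h(r_i,r_j)=\pm H_{ij}.
\]
The nonzero entries of $H$ above the diagonal are in positions $13,14,23,24$. By changing the signs of $r_3,r_4,r_2$ in turn, we make the sign $+$ in the first three. If the sign in position $24$ were $-$, all four inner products would equal $\theta/3$. Then $|h(r_1+r_2,r_3+r_4)|=4/\sqrt3>2$, which is impossible for two vectors of norm $2$.

Thus $e_i\mapsto r_i$ is an isometric embedding $L\to M$ which lifts $\phi$. Its image is self-dual, and so equals $M$. Any other lift has the form $e_i\mapsto\pm r_i$, and the four signs agree because $H_{13},H_{14},H_{23}\neq0$.
\end{proof}

Let $K(2)=\{g\in\bfU(\widehat\Z)\mid g\equiv I\bmod2\}$, and for an odd prime $p$ let
\[
\Gamma_p=\{\gamma\in\bfU(\Z[1/p])\mid\gamma\equiv I\bmod 2\}.
\]
In the language of \cite{DEP}, the second part of the next corollary says that $K(2)$ is essentially golden.

\begin{cor}\label{cor:gold}
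\begin{enumerate}
\item $\Gamma_p$ acts transitively on $\mL_p$, with stabilizer $\{\pm I\}$.
\item Over the finite adeles, $\bfU(\A_f)=\bfU(\Q)K(2)$ and $\bfU(\Q)\cap K(2)=\{\pm I\}$.
\end{enumerate}
\end{cor}

\begin{proof}
A lattice $M\in\mL_p$ agrees with $L$ at $2$. The elements of $\Gamma_p$ taking $L$ to $M$ are exactly the lifts of the identification $L/2L=M/2M$, which proves (1). For $g\in\bfU(\A_f)$, the lattice $M=V\cap g(L\otimes\widehat\Z)$ is self-dual, and $g$ induces an isometry $L/2L\to M/2M$. Its lifts are exactly the $\gamma\in\bfU(\Q)$ with $\gamma^{-1}g\in K(2)$, which proves (2).
\end{proof}

Let $\varpi$ be a prime of $\mO$ dividing $p$, so that $\varpi\bar\varpi=p'$. After multiplying by a power of $\omega$, we may assume that $\varpi\equiv1\bmod2$.

\begin{lem}\label{lem:gen}
The set $\Sigma=\{\gamma\in\Gamma_p\mid\varpi\gamma L\subseteq L\}$ generates $\Gamma_p$.
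\end{lem}

\begin{proof}
Let $\gamma\in\Gamma_p$ and $M=\gamma L$. We induct on $[M:M\cap L]$, which is a power of $p$. If it is $1$, then $M=L$ by self-duality, and $\gamma=\pm I\in\Sigma$. Otherwise $M/(M\cap L)$ has nonzero $\lambda$-torsion for some $\lambda\in\{\varpi,\bar\varpi\}$. Put
\[
M'=\bar\lambda L+(\lambda^{-1}L\cap M)=\lambda^{-1}L\cap(\bar\lambda L+M).
\]
The two expressions are equal by the modular law, and they are dual to each other. So $M'\in\mL_p$, and $M'=\delta L$ for some $\delta\in\Gamma_p$. The inclusions $\bar\lambda L\subseteq\delta L\subseteq\lambda^{-1}L$ show that $\delta\in\Sigma$ if $\lambda=\varpi$, and that $\delta^{-1}\in\Sigma$ if $\lambda=\bar\varpi$. Finally $M\cap M'\supseteq M\cap\lambda^{-1}L\supsetneq M\cap L$, so the induction hypothesis applies to $\delta^{-1}\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gold}]
The set $S_p$ consists of the non-scalar elements of $\varpi\Sigma$. So $\Lambda_p$ is the image of $\Gamma_p$ by Lemma \ref{lem:gen}, and it has class number one by Corollary \ref{cor:gold}(1).

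We check that this image is a congruence subgroup of $\bfPU(\Z[1/p])$. Let $g\in GL_4(\mO[1/p])$ be a similitude; its multiplier has the form $p^k$. Suppose that $g$ is scalar modulo $2$ and, if $p\equiv2\pmod3$, also modulo $\theta$. In the latter case, reducing $g^*(\theta H)g=p^k\theta H$ modulo $\theta$ shows that $k$ is even. So the multiplier is always a power of $\varpi\bar\varpi$, and some scalar multiple $\omega^i\varpi^jg$ lies in $\Gamma_p$. Hence $\Lambda_p$ contains a principal congruence subgroup.

Now let $p\equiv1\pmod3$. Then $V\otimes\Q_p=V_\varpi\oplus V_{\bar\varpi}$, and $h$ puts the two summands in duality. Projection to $V_\varpi\cong\Q_p^4$ identifies $\bfU(\Q_p)$ with $GL_4(\Q_p)$, and $\mL_p$ with the set of all $\Z_p$-lattices in $\Q_p^4$. The vertices of the building are the classes of these lattices modulo powers of $p$, and the scalar $\varpi/\bar\varpi\in\Gamma_p$ multiplies each lattice by $p$. By Corollary \ref{cor:gold}(1), $\Gamma_p$ is transitive on vertices, and the stabilizer of a vertex consists of the scalars $\pm(\varpi/\bar\varpi)^j$. These are trivial in $\Lambda_p$.
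\end{proof}

\begin{rem}
Taking $M=L$ in Proposition \ref{prop:lift} gives $|\bfU(\Z)|=2\,|U_4(\F_2)|=155520$, the number found by computer in \cite{HKN09,DEP}.
\end{rem}

The rank eight example \cite{HKN09,MSG12} reduces to rank four, by the method which \cite{HKN09} use in rank twelve. Here alone we use Witt's theorem that $E_8\oplus E_8$ and $D_{16}^+$ are the only positive definite even unimodular $\Z$-lattices of rank $16$ \cite{Wit41}.

\begin{cor}\label{cor:eight}
Every self-dual lattice $M$ of rank $8$ is isometric to $L\oplus L$. In particular, the unitary group of $H\oplus H$ has class number one.
\end{cor}

\begin{proof}
Multiplication by $\omega$ is an automorphism of $(M,\Tr h)$ of order $3$ with no nonzero fixed vector. The automorphisms of $D_{16}^+$ are signed permutations of $16$ coordinates, and those of order $3$ fix a coordinate vector. So $M$ is $E_8\oplus E_8$. As $\omega$ has odd order, it preserves both summands, which are therefore $h$-orthogonal self-dual lattices of rank $4$. Their reductions modulo $2$ have orthonormal bases, so each summand is isometric to $L$ by Proposition \ref{prop:lift}.
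\end{proof}

\section{Hecke operators}\label{sec:H}

We use the notation of Section \ref{sec:BT}. Let $P\le G$ be a compact open subgroup, and let $\mu$ be the Haar measure with $\mu(P)=1$. For a unitary representation $\pi$, write $\pi(\varphi)=\int\varphi(g)\pi(g)\,d\mu(g)$. If $\varphi$ is bi-$P$-invariant, this operator preserves $\pi^P$ and vanishes on its orthogonal complement. The \emph{rate of decay} $\sigma(\pi)$ of an irreducible $\pi$ is the infimum of the $t\ge2$ such that the matrix coefficients of its smooth vectors lie in $L^t(G)$.

\begin{thm}\label{thm:hecke}
Let $\varphi\colon G\to\{0,1,\dots,b\}$ be bi-$P$-invariant, with $\|\varphi\|_1\le m$ and $m\ge2$. For every irreducible unitary representation $\pi$ of rate $\sigma$,
\[
\|\pi(\varphi)\|\le m\left(\frac{C(\log m)^{\kappa}}{m}\right)^{1/\sigma},
\]
where $C$ depends only on $G$, $P$ and $b$.
\end{thm}

\begin{rem}
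If $PSP=SP$, we may take $\varphi=\one_{PSP}$ and $m=|S|$. The exponent of the logarithm is then $\kappa/\sigma\le N+D/2$. The exponent in \cite[Theorem 5.3]{DEP} is $W+D$ in its first case. In its second case $W$ is replaced by a uniform bound on $\dim\pi^Q$, for a subgroup $Q$ of an Iwahori subgroup, and the unramified principal series show that this bound is at least $W$. So Theorem \ref{thm:hecke} contains both cases.
\end{rem}

We begin with the operators $A_w$. Say that a gallery $x_0,\dots,x_m$ in $\mB$ has a \emph{fold} at step $i$ if $\rho(x_{i-1})=\rho(x_i)$. Consecutive chambers of a gallery are distinct, so by (B3) the common image lies on the lower side of the wall in question.

\begin{lem}\label{lem:folds}
A gallery whose type is a reduced word has at most $N$ folds.
\end{lem}

\begin{proof}
Let $x_0,\dots,x_m$ be the gallery, and let $y_0,\dots,y_m$ be a gallery of the same type in $\mA$. The latter is minimal, so it crosses no wall twice. Hence all its crossings are in the direction of a generic vector $v$ from a point of $y_0$ to a point of $y_m$. After moving this gallery by $\mW$, we may assume that $v$ is in the Weyl chamber of $\xi$. Then every step $y_{i-1}\to y_i$ crosses its wall in the direction of $\xi$.

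Let $u_i\in\mW$ be the element with $u_iy_i=\rho(x_i)$, and let $z_i\in\mW_f$ be its linear part. If step $i$ is not a fold, then $u_i=u_{i-1}$. If it is a fold, then $u_i$ is $u_{i-1}$ followed by the reflection in the wall between $u_{i-1}y_{i-1}$ and $u_{i-1}y_i$. Let $\alpha$ be a root normal to this wall, with $\langle\alpha,\xi\rangle>0$. The step $u_{i-1}y_{i-1}\to u_{i-1}y_i$ starts on the lower side and crosses in the direction of $z_{i-1}\xi$, so $\langle\alpha,z_{i-1}\xi\rangle>0$. By (B4), $z_i=s_\alpha z_{i-1}$ is longer than $z_{i-1}$, and this can happen at most $N$ times.
\end{proof}

\begin{prop}\label{prop:Aw}
Let $q=\max_sq_s$. On square-summable functions on the chambers of $\mB$,
\[
\|A_w\|\le(1+|w|\sqrt q)^N\sqrt{q_w}.
\]
\end{prop}

\begin{proof}
The graph of $A_s$ is a disjoint union of complete graphs on $q_s+1$ vertices, one for each panel of type $s$. Write $A_s=U_s+F_s$, where $F_s$ consists of the edges whose ends have the same image under $\rho$. By (B3), $U_s$ is a disjoint union of stars with $q_s$ leaves, and $F_s$ is a disjoint union of cliques on $q_s$ vertices. Therefore
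\[
\|U_s\|=\sqrt{q_s},\qquad\|F_s\|=q_s-1\le\sqrt q\sqrt{q_s}.
\]
Take a reduced word $w=s_1\cdots s_m$ and expand $A_w=\prod_i(U_{s_i}+F_{s_i})$. A term with $j$ factors $F$ counts galleries with $j$ folds, so it vanishes for $j>N$ by Lemma \ref{lem:folds}. Hence
\[
\|A_w\|\le\sqrt{q_w}\sum_{j\le N}\binom mj q^{j/2}\le(1+m\sqrt q)^N\sqrt{q_w}.\qedhere
\]
\end{proof}

Next we compare $\pi$ with the right regular representation $\reg$ on $L^2(G)$.

\begin{lem}\label{lem:holder}
If $\varphi$ is bi-$P$-invariant and compactly supported, and $\pi$ has rate $\sigma$, then
\[
\|\pi(\varphi)\|\le\|\varphi\|_1^{1-2/\sigma}\,\|\reg(\varphi)\|^{2/\sigma}.
\]
\end{lem}

\begin{proof}
The case $\sigma=\infty$ is trivial, so let $\sigma<t<\infty$. Take a unit vector $v\in\pi^P$, and put $c(g)=\langle\pi(g)v,v\rangle$, so that $c\in L^t(G)$. Let $\psi_k$ be the $k$-th convolution power of $\varphi^**\varphi$. Then $\|\psi_k\|_1\le\|\varphi\|_1^{2k}$ and $\|\psi_k\|_2=\|\reg(\psi_k)\one_P\|_2\le\|\reg(\varphi)\|^{2k}$. Apply Jensen's inequality to the positive operator $\pi(\varphi)^*\pi(\varphi)$, and then H\"older's inequality:
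\[
\|\pi(\varphi)v\|^{2k}\le\langle\pi(\psi_k)v,v\rangle=\int\psi_k\,c\,d\mu
\le\|c\|_t\,\|\psi_k\|_1^{1-2/t}\,\|\psi_k\|_2^{2/t}.
\]
Take $2k$-th roots, let $k\to\infty$, and then let $t\to\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
Let $J$ be the stabilizer of a chamber, and put $Y=J(\supp\varphi)J$. Finitely many left cosets of $P$ cover $J$, as do finitely many right cosets, so $\mu(Y)\ll\mu(\supp\varphi)\le m$. Since $0\le\varphi\le b\one_Y$, we have $\|\reg(\varphi)\|\le b\|\reg(\one_Y)\|$.

The operator $\reg(\one_Y)$ vanishes on the orthogonal complement of $L^2(G/J)$, and $G/J$ is the set of chambers. On $L^2(G/J)$ it is $\mu(J)$ times the adjacency operator of a $G$-invariant relation. By (B2) it therefore equals $\mu(J)\sum_{w\in\Omega}A_w$ for some $\Omega\subset\mW$. Comparing degrees gives $\sum_{w\in\Omega}q_w\ll m$. Thus $|w|\ll\log m$ for all $w\in\Omega$, and $|\Omega|\ll(\log m)^D$. By Proposition \ref{prop:Aw} and Cauchy--Schwarz,
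\[
\|\reg(\varphi)\|^2\ll(\log m)^{2N}\Big(\sum_{w\in\Omega}\sqrt{q_w}\Big)^2\ll(\log m)^{2N+D}\,m .
\]
Now apply Lemma \ref{lem:holder}.
\end{proof}

\section{Cutoff}\label{sec:C}

Let $\tau_0$ be a face of $\mB$, let $P$ be its stabilizer, and let $\mI\le P$ be an Iwahori subgroup. Put $\tX=G\tau_0=G/P$. A \emph{geometric operator} on $\tX$ is a $G$-invariant matrix $T$ of non-negative integers with finite row sum $\deg T$. It acts as the bi-$P$-invariant function $\varphi(g)=T(\tau_0,g\tau_0)$, and $\|\varphi\|_1=\deg T$.

\begin{defn}
A sequence $\{T_\ell\}$ of geometric operators is \emph{transient} if its entries are uniformly bounded. It has \emph{$(d,f)$-exponential growth}, for $d>1$ and a monotone subexponential $f\colon\N\to\N$, if the degrees $d_\ell=\deg T_\ell$ satisfy $d^\ell/f(\ell)\le d_\ell\le d^\ell f(\ell)$.
\end{defn}

We consider families of quotients $X=\Gamma\backslash\tX$ by cocompact lattices $\Gamma\le G$, and write $n=|X|$. We give $X$ the measure induced by $\mu$, so that $L^2(X)=L^2(\Gamma\backslash G)^P$, and we identify distributions on $X$ with their densities. For free actions this is the counting measure used in \cite{DEP}. In general a point $x$ has mass $1/|\Gamma_x|$, and we allow stabilizers $\Gamma_x$ of bounded order. In characteristic zero this covers all cocompact lattices, since $P$ has a torsion-free open subgroup.

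By (B2), the $G'$-orbits in $\tX$ are the types of faces. The \emph{type functions} on $X$ form the space $\bu=L^2(\Gamma\backslash G)^{G'P}$. If $\delta_x$ is the density of the point mass at $x$, then $\Delta_\ell(x)$ is the total variation distance from $T_\ell\delta_x/d_\ell$ to the probability densities in $\bu$.

Decompose $L^2(\Gamma\backslash G)$ into irreducible representations. Let $V_1,V_2,\dots$ be the summands which have $\mI$-fixed vectors and are not one-dimensional. An irreducible unitary representation has $G'$-fixed vectors exactly when it is one-dimensional. So in $L^2(X)$ we have
\begin{equation}\label{eq:decomp}
\bu^\perp=\bigoplus\nolimits_iV_i^P .
\end{equation}

\begin{defn}\label{def:hyp}
A family of quotients
\begin{enumerate}
\item is \emph{Ramanujan} if $\sigma(V_i)=2$ for all $i$;
\item has \emph{spectral gap} $R$, where $2<R<\infty$, if $\sigma(V_i)\le R$ for all $i$;
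\item satisfies the \emph{SXDH} with exponent $k\ge0$ if $\sum_{\sigma(V_i)\ge\tau}\dim V_i^{\mI}\ll(\log n)^kn^{2/\tau}$, uniformly in $\tau\ge2$;
\item is \emph{almost-transitive} if $\operatorname{Aut}(X)$ has $O(1)$ orbits on $X$. Here $\operatorname{Aut}(X)$ is induced by the automorphisms of $\mB$ which preserve $\tX$ and normalize the image of $\Gamma$.
\end{enumerate}
\end{defn}

\begin{rem}
In \cite{DEP}, conditions (1) and (2) are phrased for finite rates only, and the proofs take every $V_i$ to have finite rate. This is automatic when $G$ is almost simple \cite[Ch.~XI, \S3]{BW80}. In general it has to be part of the hypothesis, since a walk which moves in one factor of a product of two Ramanujan graphs never mixes.
\end{rem}

Fix a transient sequence $\{T_\ell\}$ of $(d,f)$-exponential growth. Write $\log=\log_d$ and $f(x)=f(\lceil x\rceil)$. The windows that we consider are the functions satisfying
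\begin{equation}\label{eq:window}
\log f(2\log n)=o(w(n)),\qquad w(n)\ge c\log\log n,\qquad w(n)=o(\log n).
\end{equation}

\begin{thm}\label{thm:ram}
A Ramanujan family has cutoff at time $\log n$, with any window that satisfies \eqref{eq:window} for some $c>\kappa$.
\end{thm}

\begin{thm}\label{thm:sx}
Suppose that a family is almost-transitive, has spectral gap $R$, and satisfies the SXDH with exponent $k$. Then it has cutoff at time $\log n$, with any window that satisfies \eqref{eq:window} for some $c>\kappa+R(k+1)/2$.
\end{thm}

The corresponding conditions in \cite{DEP} are $c>2(W+D)$ and $c>R(W+D)+R(k+1)/2$. They imply ours, because $\kappa=2N+D<2(W+D)$ and $R>2$.

\begin{proof}[Proof of Theorem \ref{thm:ram}]
By \eqref{eq:window}, $\log d_\ell=\ell+o(w(n))$ uniformly for $\ell\le2\log n$.

Suppose first that $\ell\le\log n-w(n)$. Then $T_\ell\delta_x$ is supported on a set of measure at most $d_\ell=o(n)$. The normal subgroup $\Gamma G'P$ has $O(1)$ cosets in $G$, and these divide $X$ into parts of equal measure. So every probability density in $\bu$ is $O(1/n)$ pointwise. Hence $\Delta_\ell(x)=1-o(1)$ uniformly in such $\ell$, which is the lower bound.

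Now take $\ell=\lfloor\log n+w(n)\rfloor$, so that $\log d_\ell=\log n+(1+o(1))w(n)$. With $C$ as in Theorem \ref{thm:hecke}, we have
\begin{equation}\label{eq:eta}
\eta:=\frac{Cn(\log d_\ell)^\kappa}{d_\ell}\le(\log n)^{\kappa-c+o(1)}\longrightarrow0 .
\end{equation}
Let $Z$ be the operator which equals $T_\ell/d_\ell$ on $\bu^\perp$ and $0$ on $\bu$. The projection of $\delta_x$ to $\bu$ is a probability density in $\bu$, and so is its image under $T_\ell/d_\ell$. Therefore
\begin{equation}\label{eq:L2}
\Delta_\ell(x)^2\le\|Z\delta_x\|_1^2\le n\|Z\delta_x\|_2^2 .
\end{equation}
The operator $Z$ preserves each summand in \eqref{eq:decomp}, and Theorem \ref{thm:hecke} says that
\begin{equation}\label{eq:block}
\big\|Z|_{V_i^P}\big\|^2\le(\eta/n)^{2/\sigma(V_i)} .
\end{equation}
So far we have used none of the conditions of Definition \ref{def:hyp}. For a Ramanujan family, \eqref{eq:block} gives $\|Z\|^2\le\eta/n$. As $\|\delta_x\|_2\ll1$, we conclude that $\Delta_\ell(x)^2\ll\eta\to0$.
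\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sx}]
The lower bound and \eqref{eq:eta}--\eqref{eq:block} remain valid. Let $\mN$ be the group of type-preserving automorphisms of $\mB$ which normalize the image of $\Gamma$. By (B2), an element of $\mN$ agrees on any pair of faces with an element of $G'$. So $\mN$ acts on $X$, preserves $\bu$ and commutes with $T_\ell$. Hence $\|Z\delta_x\|_2$ is constant on $\mN$-orbits.

Each of these orbits has $\gg n$ points. Indeed, preserving types is a condition of bounded index, so by almost-transitivity $\mN$ has $O(1)$ orbits on $\tX$, and hence on chambers. Since $\mB$ is connected, every face lies within bounded distance of any given orbit, and balls of bounded radius have bounded size. Averaging \eqref{eq:L2} over the orbit of $x$ therefore bounds it by a Hilbert--Schmidt norm:
\[
\Delta_\ell(x)^2\ll\sum_{y\in X}\|Z\delta_y\|_2^2\ll\|Z\|_{HS}^2 .
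\]

Take an orthonormal basis of each $V_i^P$. Give each basis vector the rate of its $V_i$, and list these rates as $\sigma_1\ge\sigma_2\ge\cdots$. There are at most $n$ of them. The SXDH at $\tau=\sigma_j$ gives $j\ll(\log n)^kn^{2/\sigma_j}$. For large $n$ we have $\eta\le1$, and $\sigma_j\le R$ for all $j$, so \eqref{eq:block} yields
\[
\|Z\|_{HS}^2\le\sum_j(\eta/n)^{2/\sigma_j}\ll\eta^{2/R}\sum_{j\le n}\frac{(\log n)^k}{j}\ll\eta^{2/R}(\log n)^{k+1}.
\]
By \eqref{eq:eta} this tends to zero, since $c>\kappa+R(k+1)/2$.
\end{proof}

\begin{thebibliography}{EGGG23}

\bibitem[AB08]{AB08} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[BT72]{BT72} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[BW80]{BW80} A. Borel and N. Wallach, \emph{Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups}, Ann. of Math. Stud. 94, Princeton, 1980.

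\bibitem[CHH88]{CHH88} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988).

\bibitem[Con69]{Con69} J. H. Conway, \emph{A characterisation of Leech's lattice}, Invent. Math. 7 (1969).

\bibitem[DEP]{DEP} R. Dalal, S. Evra and O. Parzanchevski, \emph{Optimal expansion in unitary groups I: Golden adelic groups and cutoff}, arXiv:2509.09047.

\bibitem[EGGG23]{EGGG23} S. Evra, M. Gerbelli-Gauthier and H. P. A. Gustafsson, \emph{The cohomological Sarnak--Xue density hypothesis for $SO_5$}, arXiv:2309.12413.

\bibitem[GK19]{GK19} K. Golubev and A. Kamber, \emph{Cutoff on graphs and the Sarnak--Xue density of eigenvalues}, arXiv:1905.11165.

\bibitem[GL05]{GL05} S. Gaussent and P. Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005).

\bibitem[HKN09]{HKN09} M. Hentschel, A. Krieg and G. Nebe, \emph{On the classification of lattices over $\Q(\sqrt{-3})$, which are even unimodular $\Z$-lattices}, arXiv:0903.4334.

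\bibitem[Hum90]{Hum90} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.

\bibitem[Kam17]{Kam17} A. Kamber, \emph{$L_p$-expander complexes}, arXiv:1701.00154.

\bibitem[Kne57]{Kne57} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957).

\bibitem[LLP20]{LLP20} E. Lubetzky, A. Lubotzky and O. Parzanchevski, \emph{Random walks on Ramanujan complexes and digraphs}, J. Eur. Math. Soc. 22 (2020).

\bibitem[LP16]{LP16} E. Lubetzky and Y. Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal. 26 (2016).

\bibitem[Lus85]{Lus85} G. Lusztig, \emph{Cells in affine Weyl groups}, Adv. Stud. Pure Math. 6 (1985).

\bibitem[MSG12]{MSG12} A. Mohammadi and A. Salehi Golsefidy, \emph{Discrete subgroups acting transitively on vertices of a Bruhat--Tits building}, Duke Math. J. 161 (2012).

\bibitem[Paw26]{Paw26} \L. Pawlak, \emph{Group-free radial Kunze--Stein phenomenon on affine buildings}, arXiv:2611.07889.

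\bibitem[Sch21]{Sch21} P. Schwer, \emph{Shadows in the wild -- folded galleries and their applications}, arXiv:2109.02293.

\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{A Course in Arithmetic}, Grad. Texts in Math. 7, Springer, 1973.

\bibitem[SW18]{SW18} E. Samei and M. Wiersma, \emph{Exotic C*-algebras of geometric groups}, arXiv:1809.07007.

\bibitem[Wit41]{Wit41} E. Witt, \emph{Eine Identit\"at zwischen Modulformen zweiten Grades}, Abh. Math. Sem. Univ. Hamburg 14 (1941).

\end{thebibliography}

\end{document}
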